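\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{paralist}
\usepackage[lined,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\myparagraph}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\cNP}{\textsf{NP}}
\newcommand{\Euc}{\textsc{1-Euclidean}}
\newcommand{\Partition}{\textsc{Partition}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Recognizing One-Dimensional Euclidean Preferences with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A preference profile is one-dimensional Euclidean if its voters and candidates
can be placed on a line so that every voter prefers nearer candidates.
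Polynomial-time recognition algorithms are known for linear orders and for
approval ballots. We prove that recognition is \cNP-complete for votes with
ties. This holds even if no tie involves more than two candidates, and also if
every vote has at most three indifference classes. Both bounds are best
possible unless $\textsf{P}=\cNP$.

For truncated ballots, the complexity depends on how much their lengths vary.
We give a polynomial-time algorithm for profiles in which any two ballots
differ in length by at most one. In contrast, the problem is \cNP-complete for
ballots of two fixed lengths $k$ and $k'$, whenever $k\ge100$ and $k'\ge k+2$.
\end{abstract}

\section{Introduction}

A \emph{profile} $\calP$ consists of a finite set $C$ of candidates, a finite
set $V$ of voters, and a weak order on $C$ for each voter, called its
\emph{vote}. We write $a\succ_v b$ if $v$ strictly prefers $a$ to $b$. A
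\emph{realization} of $\calP$ is a map $x\colon C\cup V\to\mathbb R$ such that
\[
a\succ_v b\quad\Longrightarrow\quad |x(v)-x(a)|<|x(v)-x(b)|
\qquad\text{for all }v\in V\text{ and }a,b\in C.
\]
A profile with a realization is \emph{1-Euclidean}, and we denote the problem
of recognizing such profiles by \Euc. As in~\cite{Peters}, a tie imposes no
condition on distances. Equivalently, we ask whether the ties can be broken so
that the resulting profile of linear orders has a realization. Profiles with
this property are also called \emph{possibly Euclidean}~\cite{EL}.

In psychology, this model is the unidimensional unfolding of
Coombs~\cite{Coombs50,Coombs64}. In social choice it is one of the standard
restricted domains, next to single-peaked and single-crossing preferences; see
the survey of Elkind, Lackner and Peters~\cite{ELP}.

For linear orders the recognition problem is well understood. Doignon and
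Falmagne~\cite{DF} gave the first polynomial-time algorithm, and further ones
are due to Knoblauch~\cite{Knoblauch} and to Elkind and
Faliszewski~\cite{EF}. Each of them selects one order of the candidates and then
finds the coordinates by linear programming. Chen, Pruhs and
Woeginger~\cite{CPW} showed that the domain has no characterization by finitely
many forbidden subprofiles. In every fixed dimension $d\ge2$, recognition is
$\exists\mathbb R$-complete by a result of Peters~\cite{Peters}.

Actual votes are often not linear orders. Voters approve a set of candidates,
assign grades, or rank only their favorites. This leads to the following
formats.
\begin{compactitem}
\item A vote is \emph{dichotomous} if it has at most two indifference classes.
  These are the approval ballots.
\item A vote is \emph{trichotomous} if it has at most three indifference
  classes.
\item A \emph{top order} is given by a nonempty sequence of distinct
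  candidates, its \emph{ballot}. The listed candidates are ranked in this
  order, and all others are tied below them. The number of listed candidates is
  the \emph{length} of the ballot.
\end{compactitem}

Elkind and Lackner~\cite{EL} proved that a dichotomous profile is 1-Euclidean
if and only if some order of the candidates makes every approved set an
interval, which can be tested in polynomial time. For the larger single-peaked
domain, Fitzsimmons and Lackner~\cite{FL} showed that recognition stays
polynomial for all weak orders and becomes \cNP-complete for partial orders.
A related result on the line is the polynomial-time recognition of
$k$-nearest-neighbor graphs by Schibler, Suri and Xue~\cite{SSX}; there every
point has the same number of neighbors, which are not ranked. As far as we
know, the complexity of \Euc{} has remained open for weak orders in general,
for trichotomous votes, and for top orders.

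\myparagraph{Our results.}
We settle all three cases. First, neither of the two known tractable formats
survives the smallest relaxation.

\begin{restatable}{theorem}{tiesnpc}\label{thm:ties}
The problem \Euc{} is \cNP-complete, even if every indifference class of every
vote contains at most two candidates. It is also \cNP-complete for trichotomous
votes.
\end{restatable}

The problem remains hard if the only tie in each vote is at the bottom and each
voter lists a constant number of candidates.

\begin{restatable}{theorem}{topnpc}\label{thm:top}
Let $k\ge100$ and $k'\ge k+2$ be fixed. The problem \Euc{} is \cNP-complete for
top orders whose ballots have length $k$ or $k'$.
\end{restatable}

The difference of two between the lengths is necessary.

\begin{restatable}{theorem}{toppoly}\label{thm:poly}
The problem \Euc{} can be solved in polynomial time for profiles of top orders
in which any two ballots differ in length by at most one.
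\end{restatable}

The lengths need not be constant in Theorem~\ref{thm:poly}. It therefore covers
every election in which all voters rank the same number of candidates, and it
contains the theorem of Doignon and Falmagne as a special case.
Theorems~\ref{thm:top} and~\ref{thm:poly} together classify all sets $\Lambda$
of permitted ballot lengths with $\min\Lambda\ge100$: recognition is polynomial
if $\Lambda\subseteq\{k,k+1\}$ for some $k$, and \cNP-complete otherwise.

Our reductions use two techniques from earlier work. A voter who lies between
two midpoints of candidates certifies an inequality between two distances. This
goes back to Coombs, and it is the basis of the obstructions in~\cite{CPW}.
Secondly, we forbid a gap in the range of a point, so that the point has to
choose among separate islands. Fiala, Rutter, Stumpf and Zeman~\cite{FRSZ} use
this technique for extending partial circular-arc representations, where the
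gaps are determined by predrawn arcs. In a profile nothing is drawn in advance,
and we create the gap from a group of candidates that may be reflected.

\section{Preliminaries}

\myparagraph{Axes.}
All conditions on a realization are strict inequalities. Hence we may, and
always do, assume that candidates have distinct positions. Their left-to-right
order is the \emph{order of} the realization. If $x(a)<x(b)$, then
\begin{equation}\label{eq:mid}
\begin{aligned}
a\succ_v b&\quad\text{requires exactly}\quad 2x(v)<x(a)+x(b),\\
b\succ_v a&\quad\text{requires exactly}\quad 2x(v)>x(a)+x(b).
\end{aligned}
\end{equation}
So the realizations with a given order are the solutions of a homogeneous system
of strict linear inequalities, which can be solved by linear programming. In
particular, \Euc{} belongs to \cNP.

An \emph{upper set} of a vote is the union of its first $j$ indifference
classes, for some $j\ge1$. The upper sets of a top order are the prefixes of its
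ballot and the set $C$. An \emph{axis} is a linear order of $C$ in which all
upper sets of all votes are intervals. The order of every realization is an
axis.

\myparagraph{Modules and windows.}
Let $\calP$ be a profile of top orders. A nonempty set $X\subseteq C$ is a
\emph{module} if every ballot is disjoint from $X$, is contained in $X$, or
begins with all of $X$. Let $V_X$ be the set of voters whose ballots start in
$X$. The profile $\calP_X$ consists of the candidates $X$ and the voters $V_X$,
with their ballots restricted to $X$. The removed part of the ballot of
$v\in V_X$, which may be empty, is the \emph{tail} of $v$.

Let $x$ be a realization in whose order the module $X$ is an interval. For
$t\in\mathbb R$, put $d(t,c)=t-x(c)$ if $c$ lies left of $X$, and
$d(t,c)=x(c)-t$ if $c$ lies right of $X$. The \emph{window} of $v\in V_X$ is
\[
W(v)=\{t\in\mathbb R: d(t,a)<d(t,b)\text{ for all }a,b\in C\setminus X
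\text{ with }a\succ_v b\}.
\]
It is an open interval, possibly unbounded, that depends on $v$ only through its
tail. Extending the tail can only shrink the window. The favorite of $v$ is in
$X$, so $x(v)$ lies between the candidates left of $X$ and those right of $X$.
Thus $d(x(v),c)$ is the actual distance, and $x(v)\in W(v)$.

\begin{lemma}\label{lem:subst}
Let $X$ and $x$ be as above, and let $y$ be a realization of $\calP_X$ with
$y(v)\in W(v)$ for all $v\in V_X$. For large $T$, the following map is a
realization of $\calP$. It equals $y$ on $X\cup V_X$, it equals $x-T$ on the
candidates left of $X$ and the voters whose ballots start there, and it equals
$x+T$ elsewhere.
\end{lemma}

\begin{proof}
The ballot of a voter $v\notin V_X$ is an interval disjoint from $X$, so it lies
on one side of $X$. The distances from $v$ to the candidates on this side do not
change, and all its other distances tend to infinity with $T$. For $v\in V_X$
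and large $T$, the distance to $c\notin X$ is $d(y(v),c)+T$. These distances
respect the vote because $y(v)\in W(v)$, and they exceed the distances to $X$.
\end{proof}

We call this operation \emph{substituting $y$ into $x$}.

\myparagraph{PQ-trees.}
Given a family of subsets of $C$, the algorithm of Booth and Lueker~\cite{BL}
decides in linear time whether some linear order makes all of them intervals. If
so, it returns a rooted ordered tree with leaf set $C$, whose inner nodes have at
least two children and are labeled P or Q. The valid orders are exactly the leaf
orders obtained by permuting the children of P-nodes and reversing the order of
the children of Q-nodes. The \emph{PQ-tree of a profile} is this tree for the
family of upper sets. We identify each node with the set of leaves below it, and
we regard nodes with two children as Q-nodes.

\section{Complexity}

The hardness for top orders comes from the following profile, which we call a
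\emph{switch}.

\begin{lemma}\label{lem:switch}
Let $u$ and $v$ vote $b\succ a\succ c\succ d$, and let $w$ vote
$d\succ c\succ b\succ a$. Given positions of the three voters extend to a
realization if and only if
\[
|x(u)-x(v)|<\min\{|x(w)-x(u)|,\ |x(w)-x(v)|\}.
\]
In this case, the candidates can be placed arbitrarily close to the voters.
\end{lemma}

\begin{proof}
The upper sets $\{a,b,c\}$, $\{b,c,d\}$ and $\{a,b\}$ force the order $a,b,c,d$,
up to reversal. In this order, both $2x(u)$ and $2x(v)$ lie between $x(a)+x(b)$
and $x(a)+x(c)$, while $2x(w)>x(c)+x(d)$. Hence
\[
|x(u)-x(v)|<\tfrac12\bigl(x(c)-x(b)\bigr)<\tfrac12\bigl(x(d)-x(a)\bigr)
<x(w)-\max\{x(u),x(v)\}.
\]
Conversely, if the condition holds, we may assume by symmetry that
$x(u)\le x(v)<x(w)$. Then $2x(v)<x(u)+x(w)$. For small $\eta>0$, we place
$a,b,c,d$ at $x(u)-\eta$, $x(u)$, $x(w)-\eta$, $x(w)$, respectively.
\end{proof}

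\begin{proof}[Sketch of proof for Theorem~\ref{thm:top}]
We reduce from \Partition. The candidates form a sequence of blocks, separated
by switches. Inside a block, ballots of length $k'$ fix the order of the
candidates and enforce linear inequalities between their distances. The three
voters of a switch go on to list candidates of the two neighboring blocks, and
this carries a constant number of values from one block to the next.

The ballot of $w$ stops after $k$ candidates and confines $w$ to an interval of
length proportional to a distance $\lambda$. The ballots of $u$ and $v$ are
longer, and they push $u$ and $v$ apart inside this interval. By
Lemma~\ref{lem:switch}, there is a gap around $u$ and $v$ that $w$ has to avoid.
The island on at least one side of this gap must be nonempty. In terms of two
further distances $\mu$ and $\rho$, this says that $\rho>2\mu$ or
$\lambda-\rho>\mu$. The alternative decides to which side of the partition a
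number belongs, and the blocks add up the two sides.
\end{proof}

The full proof is in Section~\ref{sec:top}. Section~\ref{sec:ties} treats ties
of two candidates. The second statement of Theorem~\ref{thm:ties} follows from
the first by the next lemma.

\begin{lemma}\label{lem:tri}
Every profile can be transformed in polynomial time into a trichotomous profile
that is 1-Euclidean if and only if the original one is.
\end{lemma}

\begin{proof}
Replace each vote by one vote for every pair $U\subseteq U'$ of its upper sets,
with the classes $U$, $U'\setminus U$ and $C\setminus U'$; empty classes are
omitted. Fix the positions of the candidates. The points that are nearer to each
member of $U$ than to each nonmember form an interval $J(U)$. The original voter
can be placed if and only if all its intervals $J(U)$ share a point. The new
voters can be placed if and only if these intervals intersect pairwise. The two
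conditions are equivalent by the Helly property of intervals.
\end{proof}

\section{Ballots of Almost Equal Length}

We show that, under the assumption of Theorem~\ref{thm:poly}, it suffices to
solve the linear program for a single axis. All profiles in this section consist
of top orders.

A profile is \emph{connected} if $C$ cannot be split into two nonempty sets such
that each ballot lies within one of them. The components of a profile can be
realized separately and then placed far apart. We therefore assume that $\calP$
is connected, that $|C|\ge2$, and that $\calP$ has an axis.

\begin{lemma}\label{lem:pq}
Every inner node $X$ of the PQ-tree of $\calP$ is a module and a Q-node.
\end{lemma}

\begin{proof}
Reversing $X$ inside an axis yields an axis. Suppose that a prefix of a ballot
meets $X$, and that it neither contains $X$ nor is contained in $X$. Then it
contains exactly one end of $X$, and it is not an interval after the reversal. So
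no such prefix exists. Since $|X|\ge2$ and prefixes grow by one candidate at a
time, $X$ is a module.

Suppose that $X$ is a P-node with at least three children. If a ballot meets two
children, then one of its prefixes meets exactly two. This is impossible, as a
third child can be moved between them. A ballot that meets $X$ thus meets only
one child, and it is contained in this child because $X$ is a module. This
contradicts connectivity.
\end{proof}

\myparagraph{Coherent axes.}
Voters $u$ and $v$ \emph{disagree on} $(a,b)$ if $a\succ_u b$ and $b\succ_v a$.
In every realization $x$, by~\eqref{eq:mid}, such a disagreement gives
\begin{equation}\label{eq:coh}
x(a)<x(b)\quad\Longleftrightarrow\quad x(u)<x(v).
\end{equation}
We call an axis $\lhd$ \emph{coherent} if, for any two voters, the pairs $(a,b)$
on which they disagree either all satisfy $a\lhd b$ or all satisfy $b\lhd a$. The
order of a realization is coherent by~\eqref{eq:coh}.

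\myparagraph{Small and large nodes.}
From now on, let all ballots have length $k$ or $k+1$. If $k=|C|$, we may
decrease $k$ by one, so we assume $1\le k<|C|$. An inner node $X$ is \emph{small}
if $|X|\le k$, and \emph{large} otherwise. The root is large, and the ballots
that start in a large node are contained in it.

If $X$ is small, then $V_X\neq\emptyset$ by connectivity, and every voter of
$V_X$ lists all of $X$. So $\calP_X$ is a profile of linear orders. Every voter
of $V_X$ must start in each child $X'$ of $X$ that is an inner node. Hence there
is at most one such child, and it satisfies $V_{X'}=V_X$. A pair of candidates of
$X$ is \emph{contested} if two voters of $V_X$ disagree on it. A realization of
$\calP_X$ is \emph{admissible} if its order is the restriction of an axis of
$\calP$.

The next lemma is a version of the known fact that, for linear orders, only the
contested pairs matter in the choice of the axis~\cite{DF,EF}. We need it with
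the voters kept in place.

\begin{lemma}\label{lem:small}
Let $X$ be a small node and let $x$ be an admissible realization of $\calP_X$.
Let $\lhd$ be an axis that orders every contested pair as $x$ does. Then
$\calP_X$ has a realization that orders $X$ as $\lhd$ does and equals $x$ on
$V_X$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $X$ has an inner child $X'$, let $y$ be the
realization of $\calP_{X'}$ given by the induction hypothesis. It equals $x$ on
$V_{X'}=V_X$.

Suppose that $x$ and $\lhd$ order the children of $X$ alike. If all children are
leaves, there is nothing to do. Otherwise we substitute $y$ into $x$.

By Lemma~\ref{lem:pq}, in the remaining case $x$ and $\lhd$ order the children
oppositely. Then no pair from two different children is contested. If all
children are leaves, then all ballots of $\calP_X$ coincide; in this case let
$X'$ consist of their first candidate, and let $y$ be the restriction of $x$ to
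$X'\cup V_X$. In either case $X'$ is a module of $\calP_X$, and all voters have
the same tail and hence the same window $W$.

Fix a voter $v_0\in V_X$ and let $\varphi(t)=x(v_0)-M(t-x(v_0))$, where $M>0$.
The realization $\varphi\circ x$ orders the children as $\lhd$ does, and its
common window is $\varphi(W)$. Since $W$ is open and contains $x(v_0)$, for large
$M$ the window $\varphi(W)$ contains $y(v)=x(v)$ for all $v\in V_X$. We
substitute $y$ into $\varphi\circ x$.
\end{proof}

\begin{theorem}\label{thm:char}
Let $\calP$ be a connected 1-Euclidean profile of top orders whose ballots have
length $k$ or $k+1$. Then every coherent axis is the order of a realization.
\end{theorem}

\begin{proof}
Let $\lhd$ be a coherent axis. We prove by induction that, for every large node
$Z$, the profile $\calP_Z$ has a realization that orders $Z$ as $\lhd$ does.

Restrict a realization of $\calP$ to $\calP_Z$, and reflect it if necessary, so
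that the children of $Z$ are ordered as in $\lhd$. We correct the inner children
one at a time by substitution. This preserves the order of the children, and it
only translates each of the other children together with its voters. Let $x$ be
the current realization of $\calP_Z$ and let $Y$ be the next inner child. The
restriction of $x$ to $\calP_Y$ is admissible. We need a realization of
$\calP_Y$ that orders $Y$ as $\lhd$ does and places every voter in its window
with respect to $x$ and $Y$.

If $Y$ is large, all windows equal $\mathbb R$, and we apply the induction
hypothesis. If $Y$ is small and $x$ agrees with $\lhd$ on all contested pairs of
$Y$, we apply Lemma~\ref{lem:small}. So let $Y$ be small, and let $x$ and $\lhd$
differ on some contested pair. A leftmost and a rightmost voter of $V_Y$ disagree
on every contested pair. By coherence and~\eqref{eq:coh}, it follows that $x$ and
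$\lhd$ differ on \emph{all} contested pairs.

Call two tails \emph{comparable} if one is a prefix of the other. We claim:
\begin{equation}\label{eq:star}
\text{two voters of $V_Y$ who rank $Y$ differently have comparable tails.}
\end{equation}
Otherwise, consider the first position where their tails differ. The candidates
listed before it form an interval containing $Y$, and the two voters continue
with its two different neighbors. They disagree on these neighbors, which lie on
opposite sides of $Y$ and are therefore ordered alike by $x$ and $\lhd$. They
also disagree on a pair in $Y$, which $x$ and $\lhd$ order oppositely. This
contradicts coherence and~\eqref{eq:coh}.

It now suffices to find a realization of $\calP_Y$ whose order is the reverse of
that of $x$ and whose voters lie in their windows. Indeed, it is admissible and
agrees with $\lhd$ on all contested pairs, so Lemma~\ref{lem:small} completes the
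step. We distinguish two cases.

Suppose first that all tails are pairwise comparable. Then the windows are
nested, and they have a common point $z$. For small $\eps>0$, the map $z-\eps x$
has the required properties.

Suppose now that $u,u'\in V_Y$ have incomparable tails. By~\eqref{eq:star}, they
rank $Y$ in the same way. Call the voters with this ranking \emph{ordinary}.
Since there is a contested pair, some voter $w\in V_Y$ is not ordinary. The tail
$\pi$ of $w$ is comparable with the tails of both $u$ and $u'$, so it is a proper
prefix of both. Hence the ballot of $w$ has length $k$, and the tails of $u$ and
$u'$ are $\pi l$ and $\pi r$ in some order, where $l$ and $r$ are the left and
the right neighbor of the interval formed by $Y$ and $\pi$. By the same argument,
every voter who is not ordinary has the tail $\pi$. Applying~\eqref{eq:star} to
$w$, we see that every ordinary voter has the tail $\pi$, $\pi l$ or $\pi r$.

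Let $W$ be the window of $\pi$ and let $z=\frac12(x(l)+x(r))$. The windows of
$\pi l$ and $\pi r$ are $W\cap(-\infty,z)$ and $W\cap(z,\infty)$. Both are
nonempty, so $z\in W$. Consider the realization $z-\eps(x-x(u))$ of $\calP_Y$.
For small $\eps>0$ all its voters lie in $W$, and $u$ lies at $z$. All points
sufficiently close to $z$ rank $Y$ as $u$ does. So we can move every ordinary
voter to a point just left or just right of $z$, as its tail demands.
\end{proof}

\begin{algorithm}[t]
\KwData{A profile $\calP$ of top orders with ballots of length $k$ or $k+1$.}
\KwResult{A realization of $\calP$, or rejection.}
\ForEach{component of $\calP$ with at least two candidates}{
  Build its PQ-tree, and reject if there is no axis\;\label{ln:pq}
  Find a coherent axis $\lhd$, and reject if there is none\;\label{ln:coh}
  Find a realization with the order $\lhd$, and reject if there is
  none\;\label{ln:lp}
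}
Place the components far apart and return the result\;
\caption{Recognition for ballots of almost equal length.}\label{alg:poly}
\end{algorithm}

\toppoly*
\begin{proof}
We use Algorithm~\ref{alg:poly}. Its output is a realization, and by
Theorem~\ref{thm:char} it never rejects a 1-Euclidean profile. For $n$ voters and
$m$ candidates, the steps are implemented as follows.
\begin{compactitem}
\item Line~\ref{ln:pq} runs the algorithm of~\cite{BL} on at most $nm$ prefixes.
\item Line~\ref{ln:coh}: By Lemma~\ref{lem:pq}, an axis is given by one freely
  chosen bit per inner node, which tells whether its children are reversed. The
  order of two candidates depends only on the bit of their lowest common
  ancestor. For each pair of voters, we require every disagreement to have the
  same direction as one fixed disagreement of this pair. This gives $O(n^2m^2)$
  linear equations modulo $2$, each in at most two bits, and a graph search solves
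  them.
\item Line~\ref{ln:lp} solves the linear program given by~\eqref{eq:mid}, with at
  most $n+m$ variables and $O(nm^2)$ constraints.\qedhere
\end{compactitem}
\end{proof}

\section{Detailed Hardness Proofs}

Both reductions start from the \cNP-complete problem \Partition~\cite{Karp}. Its
input consists of positive integers $s_1,\dots,s_n$, written in binary, with sum
$2H$ for an integer $H$. The question is whether $\sum_{i\in I}s_i=H$ for some
$I\subseteq\{1,\dots,n\}$. We first show how votes can express linear
inequalities.

\subsection{Layouts}

A \emph{station} is a sequence of at least two candidates. Two consecutive
candidates of a station form a \emph{link}, and its first and last links are its
\emph{end links}. Its first and last candidates form its \emph{span}. A station
with two or three candidates is a \emph{pair} or a \emph{triple}, and we identify
a pair with its only link. When the candidates are placed on the line, links and
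spans have lengths, and we use the same symbol for a link or span and for its
length.

A \emph{comparison} is a requirement $e<f$, where $e$ and $f$ belong to different
stations and have one of the following types:
\begin{compactenum}[(a)]
\item $e$ is a span and $f$ is a link;
\item $e$ is a pair and $f$ is the span of a triple;
\item $e$ is an end link and $f$ is a pair.
\end{compactenum}
Suppose that the stations of a comparison are $S$ and $S'$, where $S$ is meant to
lie left of $S'$. The \emph{merge} of the comparison interleaves $S$, read
backwards, with $S'$, read forwards. In type~(a), the whole station of $e$ is
inserted between the two ends of $f$. In type~(b), one end of $e$ is inserted
into each link of the triple. In type~(c), one end of $f$ is inserted directly
before the two ends of $e$, and the other directly after them. In all cases, both
ends of $e$ come between the ends of $f$.

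\begin{lemma}\label{lem:merge}
Let $x$ place the candidates of $S$ and then those of $S'$ from left to right.
\begin{compactenum}[(i)]
\item If some voter position ranks the ends of $e$ and $f$ as the merge does,
  then $e<f$.
\item If $e<f$, then there is a point $t$ such that the values $t-x(c)$ for
  $c\in S$ and $x(c)-t$ for $c\in S'$ strictly increase along the merge. It lies
  between two points of the form $\frac12(x(c)+x(c'))$ with $c\in S$ and
  $c'\in S'$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) By symmetry, let $e=\{a,b\}$ and $f=\{c,d\}$ with $x(a)<x(b)<x(c)<x(d)$. The
voter $v$ ranks $c\succ b\succ a\succ d$. By~\eqref{eq:mid}, we get
$x(b)+x(c)<2x(v)<x(a)+x(d)$, and thus $e<f$.

(ii) Varying $t$ translates the values of one station arbitrarily against those
of the other. In type~(a), we translate $e$ into the interior of $f$. In
type~(b), let $y_1<y_2<y_3$ be the values of the triple. We translate $e$ to
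$[y,y+e]$, where
\[
\max\{y_1,\,y_2-e\}<y<\min\{y_2,\,y_3-e\};
\]
such a $y$ exists because $0<e<y_3-y_1$. In type~(c), one end of $e$ is an
extreme value of its station. We translate $f$ so that it contains $e$ and passes
the other end of $e$ only slightly. Finally, the merge puts some candidate of $S$
before one of $S'$, and some candidate of $S'$ before one of $S$. This bounds $t$
from both sides as claimed.
\end{proof}

A \emph{layout} is a sequence $S_1,\dots,S_N$ of disjoint stations, where
$N\ge2$, together with a set of comparisons. A \emph{solution} assigns positive
lengths to the links so that all comparisons hold, where a span is the sum of the
links of its station. The \emph{width} is the largest number of candidates in
$S_i\cup\dots\cup S_j$, taken over all $i<j$ such that $j=i+1$ or some comparison
involves $S_i$ and $S_j$.

\myparagraph{The votes of a layout.}
Give $S_j$ a \emph{home} $h_j$, using either $h_j=4^j$ for all $j$, or
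$h_j=-4^{N+1-j}$ for all $j$. The homes are increasing multiples of four, and the
sums $h_i+h_j$ with $i\le j$ are pairwise distinct. The \emph{vote at} an integer
$t$ lists the stations by increasing distance of their homes from $t$. Stations
left of $t$ are listed backwards, and stations right of $t$ forwards. We create
the following voters.
\begin{compactitem}
\item For each $j<N$, two \emph{frame voters} cast the votes at
  $\frac12(h_j+h_{j+1})\pm1$. These points are odd, so no two homes are equally
  far from them.
\item For each comparison between $S_i$ and $S_j$, one voter casts the vote at
  $\frac12(h_i+h_j)$. This point is not a home, and only $h_i$ and $h_j$ are
  equally far from it. In place of these two stations, the voter lists the merge.
\end{compactitem}

\begin{lemma}\label{lem:layout}
Consider the votes of a layout, either complete or truncated to a length that is
at least the width.
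\begin{compactenum}[(i)]
\item In every realization of a profile containing these votes, the candidates of
  the layout are consecutive and appear in the order $S_1\cdots S_N$ or its
  reverse. Their distances form a solution.
\item Place the candidates in the order $S_1\cdots S_N$, each within $\frac1{10}$
  of its home, so that their distances form a solution. Then every voter can be
  placed within $\frac1{10}$ of the point that defines its vote, so that it ranks
  the candidates of the layout correctly.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) One frame voter for $j$ begins with $S_j$ backwards, followed by $S_{j+1}$
forwards. The other begins with $S_{j+1}$ forwards, followed by $S_j$ backwards.
So both stations are intervals. So are the union of $S_j$ with any initial part
of $S_{j+1}$, and the union of $S_{j+1}$ with any final part of $S_j$. Hence
$S_jS_{j+1}$ appears consecutively, in this order or reversed. The directions for
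$j$ and $j+1$ agree because $|S_{j+1}|\ge2$.

The voter of a comparison between $S_i$ and $S_j$ first lists the stations
between them and then the merge. The merge therefore survives the truncation, and
Lemma~\ref{lem:merge}(i) applies.

(ii) We leave the frame voters at their points and place the other voters by
Lemma~\ref{lem:merge}(ii). The distances between the defining points and the
homes are positive integers, and the actual distances deviate from them by at
most $\frac15$. So the stations are ranked in the required order, and each is
ranked in the required direction.
\end{proof}

\begin{lemma}\label{lem:system}
Let $\calF$ and $\calF'$ be sequences of stations, and let $\kappa$ of their
links be called \emph{terminals}. Let $\calI$ be a system of inequalities $f<g$,
where $f$ and $g$ are nonzero linear forms in the terminals with nonnegative
integer coefficients given in binary. Assume that only end links occur in the
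left-hand sides. In polynomial time we can construct a layout that consists of
$\calF$, a sequence of \emph{rows} of stations, and $\calF'$, with the following
properties.
\begin{compactenum}[(i)]
\item Positive lengths of the links of $\calF$ and $\calF'$ extend to a solution
  if and only if they satisfy $\calI$.
\item Each row has $2\kappa+4$ stations and $4\kappa+10$ candidates. The number of
  rows can be increased at will.
\item Each comparison lies within one row or two consecutive rows, or it joins a
  terminal of $\calF$ to the first row, or a terminal of $\calF'$ to the last
  row.
\end{compactenum}
\end{lemma}

\begin{proof}
Row $t$ contains two pairs $z_t^+$ and $z_t^-$ for each terminal $z$, two further
pairs $A_t$ and $B_t$, and two triples $A'_t$ and $B'_t$. For a terminal $z$ of
$\calF$ we require $z>z_1^->z_2^->\cdots$. If $z$ is an end link, we also require
$z<z_1^+<z_2^+<\cdots$. For a terminal of $\calF'$, the two chains start in the
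last row and run backwards. These comparisons have types~(a) and~(c).

Consider an inequality $f<g$. Horner's rule, applied to the binary expansions of
the coefficients, gives a sequence of forms $f_1,\dots,f_\nu=f$ of polynomial
length. Here $f_1$ is a terminal, and $f_{t+1}$ is $f_t$, $2f_t$, or $f_t+z$ for
a terminal $z$. Only terminals of $f$ are used. We take such a sequence for $g$
as well, and we pad the two to the same length. The inequality receives $\nu$
consecutive rows of its own, which we number $1,\dots,\nu$ for the moment. We add
the following comparisons, all of type~(a).
\begin{compactitem}
\item If $f_1=z$, then $z_1^+<A_1$.
\item If $f_{t+1}=f_t$, then $A_t<A_{t+1}$.
\item If $f_{t+1}=2f_t$ or $f_{t+1}=f_t+z$, then $A_t$ is shorter than the first
  link of $A'_{t+1}$. Moreover, $A_t$ or $z^+_{t+1}$, respectively, is shorter
  than its second link, and its span is shorter than $A_{t+1}$.
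\end{compactitem}
For $g$ we do the same with $B_t$, $B'_t$ and $z_t^-$, reversing every
comparison. The reversed comparisons have types~(a), (b) and~(c). Finally, we
require $A_\nu<B_\nu$.

Every solution satisfies $A_t>f_t$ and $B_t<g_t$ by induction, and hence $f<g$.
Conversely, let the terminals satisfy $\calI$. Apart from the final comparisons,
each new link is introduced by at most one comparison, which relates it to
lengths introduced earlier. We choose its length so that this comparison holds
with slack $\eta$, and we give unused links arbitrary positive lengths. As
$\eta\to0$, the used lengths tend to positive limits, with $A_\nu\to f$ and
$B_\nu\to g$. So we obtain a solution for small $\eta>0$. Additional rows merely
prolong the chains.
\end{proof}

\subsection{Ties of Two Candidates}\label{sec:ties}

We use a station $(l_2,l_1,p,q,r_1,r_2)$ in which $p$ and $q$ are allowed to
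exchange places.

\begin{lemma}\label{lem:six}
Let $l_2,l_1,r_1,r_2$ be placed at $-\alpha,0,D,D+\beta$, respectively, where
$\alpha,\beta,D>0$. The votes
\[
u\colon\ p\succ q\succ l_1\succ l_2\succ r_1\succ r_2,\qquad
v\colon\ p\succ q\succ r_1\succ r_2\succ l_1\succ l_2
\]
can be realized with $p$ and $q$ in $(0,D)$ if and only if
$D>\alpha+\beta+\min\{\alpha,\beta\}$. In this case $u$ and $v$ also lie in
$(0,D)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mid}, every such realization satisfies
\[
x(q)<2x(u)<D-\alpha\qquad\text{and}\qquad D+\beta<2x(v)<x(q)+D.
\]
In particular, $\beta<x(q)<D-\alpha$, and both voters lie in $(0,D)$. If
$x(p)<x(q)$, then $x(v)<x(q)$. Thus $D+\beta<2(D-\alpha)$, that is,
$D>2\alpha+\beta$. If $x(q)<x(p)$, then $x(u)>x(q)$. Thus $2\beta<D-\alpha$, that
is, $D>\alpha+2\beta$.

For the converse, we may assume by symmetry that $D>2\alpha+\beta$. We choose
\[
\tfrac12(D+\beta)<x(v)<x(p)<x(q)<D-\alpha
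\qquad\text{and}\qquad
\tfrac12x(q)<x(u)<\tfrac12(D-\alpha).
\]
Both votes are then realized.
\end{proof}

\tiesnpc*
\begin{proof}
Membership in \cNP{} follows from~\eqref{eq:mid}. By Lemma~\ref{lem:tri}, it is
enough to prove hardness for ties of two candidates.

For each $i\in\{1,\dots,n\}$, take a six-candidate station $G_i$ as above, with
end links $\alpha_i$ and $\beta_i$, and a pair $\gamma_i$. Take one more pair
$\omega$. We apply Lemma~\ref{lem:system} with these stations as $\calF$, with
empty $\calF'$, and with the inequalities
\begin{gather*}
\omega<\alpha_i+\beta_i,\qquad 4H\gamma_i<(8H+1)\omega\qquad(1\le i\le n),\\
2\sum_i s_i\alpha_i<(2H+1)\omega,\qquad 2\sum_i s_i\beta_i<(2H+1)\omega.
\end{gather*}
We add the comparisons of type~(a) stating that the span of $G_i$ is shorter than
$\gamma_i$, and we take the complete votes of the resulting layout. For each $i$,
we also create two voters who begin with the votes of Lemma~\ref{lem:six} on
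$G_i$. They continue with the other stations as in the vote at the home of $G_i$.
No two other homes are equally far from this home.

Comparisons involve only the span and the end links of $G_i$. So its candidates
$p$ and $q$ are consecutive in all these votes. We tie them in every vote except
for the two votes created for $G_i$. There are no other ties. The proof of
Lemma~\ref{lem:layout}(i) now determines the order up to exchanging $p$ and $q$
in each $G_i$, and it still yields all comparisons. Lemma~\ref{lem:layout}(ii)
holds for either order of $p$ and $q$, since the votes of the layout no longer
depend on this order.

Suppose that the profile has a realization. By Lemma~\ref{lem:six},
\[
2\omega+\min\{\alpha_i,\beta_i\}
<2\alpha_i+2\beta_i+\min\{\alpha_i,\beta_i\}
<\gamma_i<\Bigl(2+\frac1{4H}\Bigr)\omega.
\]
Hence $\min\{\alpha_i,\beta_i\}<\omega/(4H)$, and so
$\max\{\alpha_i,\beta_i\}>(1-\frac1{4H})\omega$. For
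$I=\{i:\alpha_i\ge\beta_i\}$ we obtain
$(1-\frac1{4H})\sum_{i\in I}s_i<H+\frac12$. Since $\sum_{i\in I}s_i\le2H$, this
gives $\sum_{i\in I}s_i<H+1$. The same bound holds for the complement of $I$, so
both sums equal $H$.

Conversely, let $\sum_{i\in I}s_i=H$ and put $\delta=1/(40H)$. Set $\omega=1$ and
$\gamma_i=2+5\delta$. Set $(\alpha_i,\beta_i)=(1,\delta)$ for $i\in I$, and
$(\alpha_i,\beta_i)=(\delta,1)$ otherwise. Realize each $G_i$ with its two voters
by Lemma~\ref{lem:six}, using $D=1+3\delta$. The span of $G_i$ is then
$2+4\delta<\gamma_i$, and all inequalities hold. We extend these lengths to a
solution, scale it down, and move each station to its home, where $G_i$ takes its
two voters along. These two voters rank the other stations correctly because they
lie within $\frac1{10}$ of the home of $G_i$. The remaining voters are placed by
Lemma~\ref{lem:layout}(ii).
\end{proof}

\subsection{Top Orders}\label{sec:top}

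\topnpc*
\begin{proof}
Let $\Delta=k'-k\ge2$. For an instance of \Partition, put
\[
s_0=s_{n+1}=0,\qquad K=20(n+1),\qquad M=20KH.
\]

\myparagraph{Blocks.}
For $i=0,\dots,n$, block $i$ is a layout given by Lemma~\ref{lem:system} with
\[
\calF=(D_i,\ \omega_i,\ \alpha_i,\ \beta_i,\ R_i)
\qquad\text{and}\qquad
\calF'=(L_i,\ \beta'_i,\ \alpha'_i,\ \omega'_i,\ D'_i).
\]
The station $D_i$ has $k-20$ candidates and serves only as padding. The stations
$R_i=(r_1,\dots,r_{\Delta+1})$ and $L_i=(l_{\Delta+1},\dots,l_1)$ have $\Delta+1$
candidates each, and the other stations are pairs. There are nine terminals: the
six pairs denoted by Greek letters, the link $\rho_i=\{r_1,r_2\}$ of $R_i$, and
the links $\lambda_i=\{l_1,l_2\}$ and $\mu_i=\{l_2,l_3\}$ of $L_i$. The
inequalities of block $i$ are
\begin{equation}\label{eq:block}
\omega'_i<\omega_i,\quad
\omega'_i<M\mu_i,\quad
\alpha_i+Ms_i\rho_i<\alpha'_i,\quad
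\beta_i+Ms_{i+1}\lambda_i<\beta'_i+Ms_i\rho_i.
\end{equation}
Block $n$ has two more:
\begin{equation}\label{eq:last}
2\alpha'_n<(6H+1)\omega'_n,\qquad 2\beta'_n<(2H+1)\omega'_n.
\end{equation}
Only end links occur on the left-hand sides.

Each row has $46$ candidates. By Lemma~\ref{lem:system}(iii), the width of a
block is at most $\max\{92,\ \Delta+53,\ k-18\}\le k'$. We add rows so that all
blocks have the same number $N$ of stations and at least $k'$ candidates. Even
blocks use the homes $4^j$, and odd blocks use the homes $-4^{N+1-j}$. The profile
contains the votes of each block, truncated to length $k'$.

\myparagraph{Switches.}
For $i=1,\dots,n$, we add a set $X_i=\{a,b,c,d\}$ of four new candidates. Consider
the following four comparisons of type~(a), where block $i-1$ is meant to lie
left of block $i$:
\begin{equation}\label{eq:cross}
\text{span of }D_i<D'_{i-1},\qquad
\omega_i<\omega'_{i-1},\qquad
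\alpha'_{i-1}<\alpha_i,\qquad
\beta'_{i-1}<\beta_i.
\end{equation}
Let $\pi_i$ be the concatenation of their merges, in this order. It has
$(k-18)+12=k-6$ entries. Taking $l_j$ from $L_{i-1}$ and $r_j$ from $R_i$, we add
three voters with the ballots
\begin{align*}
u_i&\colon\quad b,\ a,\ c,\ d,\ \pi_i,\ l_1,\ r_1,\ l_2,\dots,l_{\Delta+1},\\
v_i&\colon\quad b,\ a,\ c,\ d,\ \pi_i,\ l_1,\ r_1,\ r_2,\dots,r_{\Delta+1},\\
w_i&\colon\quad d,\ c,\ b,\ a,\ \pi_i,\ l_1,\ r_1.
\end{align*}
Their lengths are $k'$, $k'$ and $k$. This completes the construction, which takes
polynomial time.

\myparagraph{From a realization to a partition.}
Let $x$ be a realization. By Lemma~\ref{lem:layout}(i), each block is an interval
that appears in its own order or reversed, and \eqref{eq:block}
and~\eqref{eq:last} hold. We may assume that block $0$ runs from left to right.

Suppose that block $i-1$ runs from left to right. The ballot of $w_i$ begins with
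$X_i$, then the last candidate of block $i-1$, and then the first candidate of
block $i$. Its prefixes are intervals. So $X_i$ directly follows block $i-1$, and
block $i$ directly follows $X_i$ and runs from left to right. By induction this
holds for all $i$. Lemma~\ref{lem:merge}(i) then gives~\eqref{eq:cross}.

Fix $i\ge1$, and write $\lambda=\lambda_{i-1}$, $\mu=\mu_{i-1}$ and $\rho=\rho_i$.
For a voter $v$, let $\sigma(v)=2x(v)-x(l_2)-x(r_1)$. All three voters of the
switch rank $l_1\succ r_1\succ l_2$. In addition, $u_i$ prefers $l_3$ to $r_2$,
and $v_i$ prefers $r_2$ to $l_2$. By~\eqref{eq:mid},
\[
0<\sigma(u_i)<\rho-\mu,\qquad \rho<\sigma(v_i)<\lambda,\qquad
0<\sigma(w_i)<\lambda.
\]
In particular, $\sigma(v_i)-\sigma(u_i)>\mu$. By Lemma~\ref{lem:switch}, we have
$\sigma(w_i)<\sigma(u_i)-\mu$ or $\sigma(w_i)>\sigma(v_i)+\mu$. Consequently,
\begin{equation}\label{eq:or}
\mu<\rho<\lambda,\qquad\text{and}\qquad
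\rho>2\mu\ \text{ or }\ \lambda-\rho>\mu.
\end{equation}

Let $I=\{i\ge1:\rho_i>2\mu_{i-1}\}$ and $\omega=\omega'_n$. By~\eqref{eq:block}
and~\eqref{eq:cross}, we have $\omega\le\omega'_i<M\mu_i$ for all $i$. We sum the
inequalities for $\alpha$ and for $\beta$ along the blocks and
use~\eqref{eq:or}:
\[
\alpha'_n>\sum_{i=1}^n Ms_i\rho_i\ge\Bigl(2H+\sum_{i\in I}s_i\Bigr)\omega,
\qquad
\beta'_n>\sum_{i=1}^n Ms_i(\lambda_{i-1}-\rho_i)
\ge\Bigl(\sum_{i\notin I}s_i\Bigr)\omega.
\]
By~\eqref{eq:last}, both $\sum_{i\in I}s_i$ and $\sum_{i\notin I}s_i$ are less
than $H+\frac12$. So both equal $H$.

\myparagraph{From a partition to lengths.}
Let $\sum_{i\in I}s_i=H$, and put $\theta=1/(8H)$ and $\tau=\theta/5$. For
$i=0,\dots,n$, set
\[
\mu_i=1,\qquad \lambda_i=2+2\theta,\qquad
\rho_i=\begin{cases}2+\theta&\text{if }i\in I,\\ 1+\theta&\text{otherwise.}\end{cases}
\]
All other links of $L_i$ and $R_i$ get length $\tau/\Delta$. We give $D_i$ the
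span $1$ and $D'_i$ the length $11$. Further, let $\omega_i=M-20i-10$ and
$\omega'_i=M-20(i+1)$. Starting from $\alpha_0=\beta_0=10$, define
\begin{align*}
\alpha'_i&=\alpha_i+Ms_i\rho_i+10, & \alpha_{i+1}&=\alpha'_i+10,\\
\beta'_i&=\beta_i+Ms_{i+1}\lambda_i-Ms_i\rho_i+10, & \beta_{i+1}&=\beta'_i+10.
\end{align*}
All these lengths are positive, since $M>K$ and $\lambda_{i-1}>\rho_i$. They
satisfy~\eqref{eq:block}, and they satisfy each comparison in~\eqref{eq:cross}
with slack exactly $10$. Moreover,
\[
\omega'_n=M-K,\qquad \alpha'_n=M\bigl(3H+\tfrac14\bigr)+K,\qquad
\beta'_n=M\bigl(H+\tfrac14\bigr)+K.
\]
Hence~\eqref{eq:last} follows from $M/2=10KH>K(6H+3)$. By
Lemma~\ref{lem:system}, the lengths extend to a solution of every block.

\myparagraph{From lengths to a realization.}
We multiply all lengths by a factor $\eps>0$ so small that every span is less than
$\frac1{10}$. In each $L_i$ we put $l_1$ at the home, and in each $R_i$ we put
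$r_1$ at the home. Every other station is placed with the midpoint of its span at
its home. We translate the blocks so that the first home of block $i$ lies
$4^{N+1}$ to the right of the last home of block $i-1$. Let $z_i$ be the midpoint
of these two homes. By the alternating choice of the homes, those of block $i-1$
and those of block $i$ are mirror images about $z_i$.

The set $X_i$ will lie within $\frac1{10}$ of $z_i$. We place the voters of the
blocks by Lemma~\ref{lem:layout}(ii). Such a voter is at distance less than
$4^N+1$ from every candidate of its block, and at distance more than
$2\cdot4^N-1$ from all other candidates. Its ballot is therefore realized.

It remains to realize switch $i$. Write $\lambda=2+2\theta$ and $\rho=\rho_i$ for
the unscaled lengths. We describe a voter position $t$ by
\[
\sigma=\frac{2t-x(l_2)-x(r_1)}{\eps}=\lambda+\frac{2(t-z_i)}{\eps},
\]
and we choose
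\[
\sigma(u_i)=\rho-1-\tau,\qquad \sigma(v_i)=\rho+\tau,\qquad
\sigma(w_i)=\begin{cases}\theta-4\tau&\text{if }i\in I,\\
2+\theta+4\tau&\text{otherwise.}\end{cases}
\]
All three values lie in $(0,\lambda)$. We have
$\sigma(v_i)-\sigma(u_i)=1+2\tau$, and $\sigma(w_i)$ differs from the nearer of
these two values by $1+3\tau$. So Lemma~\ref{lem:switch} places $X_i$ within
$\frac1{10}$ of $z_i$ such that all three voters rank it correctly.

The three voters are at distance less than $2\eps$ from $z_i$. Each of them
therefore ranks $X_i$ first, then the two stations of each comparison
in~\eqref{eq:cross}, one comparison after another, then $L_{i-1}\cup R_i$, and
then all other candidates. The two stations of a comparison in~\eqref{eq:cross}
are centered at equal distances from $z_i$. Measured from $z_i$, the distances to
the shorter one thus lie between those to the two ends of the longer one, with a
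margin of $5\eps$ on both sides. Moving by less than $2\eps$ changes a difference
of two distances by less than $4\eps$. Hence all three voters realize $\pi_i$.

Finally, $0<\sigma<\lambda$ means that $l_1\succ r_1\succ l_2$, which completes
the ballot of $w_i$. The voter $u_i$ prefers $l_{\Delta+1}$ to $r_2$ because
$\sigma(u_i)<\rho-1-(\Delta-2)\tau/\Delta$. The voter $v_i$ prefers
$r_{\Delta+1}$ to $l_2$ because $\sigma(v_i)>\rho+(\Delta-1)\tau/\Delta$. So
their ballots are realized as well.
\end{proof}

\section{Conclusions and Open Problems}

Measured by the number of indifference classes per vote, recognition of
1-Euclidean profiles becomes hard at three. Measured by their size, it becomes
hard at two. For top orders, a difference of two in the ballot lengths is what
causes hardness. Two questions remain.

First, we have not optimized the constant $100$ in Theorem~\ref{thm:top}, and our
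classification does not cover all sets of lengths that contain smaller values.
What is the smallest $k$ for which recognition is \cNP-complete when every voter
lists at most $k$ candidates?

Secondly, our reductions create new voters for every comparison. We do not know
whether \Euc{} can be solved in polynomial time for weak orders when the number
of voters is fixed.

\end{document}
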